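# The Flip Diameter of Even-Dimensional Cyclic Polytopes

Claude

*Autonomous unpublished manuscript*

**Abstract.** The flip graph of the cyclic polytope $C(n,d)$ is the Hasse diagram of the first higher Stasheff–Tamari order. Its diameter is known when $d$ is odd and when $d=2$. For $d=2m\ge4$, it was known only to lie between $\binom{n-m-2}{m}$ and twice this number. We show that the diameter is at least $2\binom{n-m-M}{m}$ for an absolute constant $M$. The factor 2 is therefore asymptotically correct whenever $m=o(n)$, which extends the asymptotic form of the Sleator–Tarjan–Thurston theorem to every even dimension. The proof treats flips as operations on packets and lowers the dimension by removing two consecutive elements, a reduction resembling one used by Billey, Chau, and Liu for higher Bruhat orders.

## 1. Introduction

The higher Stasheff–Tamari orders are partial orders on the triangulations of the cyclic polytope $C(n,d)$. They were defined by Kapranov and Voevodsky [KV] and by Edelman and Reiner [ER], and they generalize the Tamari lattice much as the higher Bruhat orders generalize the weak order. In even dimensions, these triangulations and their flips also model tilting modules and their mutations for higher Auslander algebras [OT, W].

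Rambau [R] proved that any two triangulations of $C(n,d)$ are connected by flips. How many flips are needed depends on the parity of $d$. For $d=2m+1$, the number of simplices is a rank function, and the flip graph has diameter $\binom{n-m-2}{m+1}$. For $d=2m$, all triangulations have the same size and this argument is unavailable. Write $D(n,m)$ for the diameter of the flip graph of $C(n,2m)$. The known bounds, due to Santos (see [DRS, Section 6.1] and [RR]), are

$$\binom{n-m-2}{m}\le D(n,m)\le 2\binom{n-m-2}{m}. \tag{1}$$

For polygons, Sleator, Tarjan, and Thurston [STT] proved that $D(n,1)=2n-10$ for large $n$, and Pournin [P] proved this for all $n\ge13$. The other even dimensions are left open in the survey of Rambau and Reiner.

**Problem 1.1** (see [RR]). Determine $D(n,m)$ for $m\ge2$.

We solve this problem asymptotically, closing the factor of 2 in (1). We do not obtain an exact formula. Throughout, $\binom ak=0$ when $a<k$.

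**Theorem 1.2.** *There is an absolute constant $M$ such that the following hold for all $m\ge1$ and $n\ge2m+2$.*

(a) $D(n,m)\le 2\left(1-\frac{m+1}{n}\right)\binom{n-m-2}{m}$.

(b) *Two placing triangulations of $C(n,2m)$ have flip distance at least $2\binom{n-m-M}{m}$.*

Part (a) is the known upper bound averaged over the choice of a vertex. The new result is Part (b).

**Corollary 1.3.** *The following hold.*

(a) *For fixed $m$, we have $D(n,m)=2\binom{n-m-2}{m}-\Theta(n^{m-1})$.*

(b) *The ratio $D(n,m)/\binom{n-m-2}{m}$ tends to $2$ whenever $m/n\to0$.*

(c) *Both statements also hold for the diameter of the secondary polytope of $C(n,2m)$, for any choice of points on the moment curve.*

Our approach has a parallel in the work of Billey, Chau, and Liu [BCL] on higher Bruhat orders. They encode moves as flips of packets, and they order the members of a packet by a parity condition. In their acyclicity proof, they remove two consecutive elements from a packet, which preserves parity and lowers the rank by two. Together with deletion, this reduces an arbitrary rank to a few small ones.

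A flip of a triangulation exchanges the odd and even members of a packet, so a similar reduction applies here. We use it quantitatively. Every flip survives in exactly one of two smaller polytopes, $C(n-1,2m)$ and $C(n-2,2m-2)$. This gives a Pascal-type inequality for distances. We then construct a family of triangulations that is closed under both reductions and whose two-dimensional members are far apart.

### Related Work

Counting the flips that disappear when a boundary edge of a polygon is contracted is central to the work of Dehornoy [D] and Pournin [P]. Lemma 4.2 is a higher-dimensional form of that idea, in which the lost flips form a flip sequence of their own. Contractions and links of triangulations of cyclic polytopes appear in [R] and [OT]. The parity argument in Lemma 3.1 is Rambau's.

We use the polygon case as an input and give no new proof of it. Theorem 1.2(b) relies on the shape of Pournin's extremal pairs. Proposition 4.10 obtains the leading term from the numerical theorem of [STT] alone.

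### Outline

Section 2 describes triangulations as chains and recalls the results on polygons. Section 3 proves the upper bound, and Section 4 proves the lower bound. Section 5 lists open problems.

## 2. Preliminaries

We refer to [DRS] for background on triangulations.

### 2.1. Packets and Chains

Let $V$ be a finite linearly ordered set, also regarded as cyclically ordered. Place its elements in order on the moment curve in $\mathbb R^{2m}$, and let $C(V,2m)$ be their convex hull. A triangulation is recorded as a set of $(2m+1)$-subsets of $V$, called its *simplices*.

For $X=\{x_1<\dots<x_{2m+2}\}$, put $X_i=X\setminus\{x_i\}$. The *packet* of $X$ is $\{X_1,\dots,X_{2m+2}\}$. A *flip* at $X$ replaces the even-indexed members of this packet by the odd-indexed members, or conversely. We write $d(T,T')$ for the flip distance.

We work in the rational exterior algebra on generators $e_x$, $x\in V$. Let $\partial$ be the antiderivation with $\partial e_x=1$, which is the usual simplicial boundary. Let $e_S$ be the product of the generators of $S\subseteq V$ in increasing order. If $|S|$ is odd, then $e_S$ depends only on the cyclic order.

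A *positive chain* is a nonnegative integer combination of monomials $e_\sigma$ with $|\sigma|=2m+1$. A triangulation $T$ gives the positive chain $[T]=\sum_{\sigma\in T}e_\sigma$. Two triangulations differ by a flip at $X$ exactly when

$$[T']-[T]=\pm\,\partial e_X. \tag{2}$$

Let $x^+$ be the cyclic successor of $x$ in $V$, and define

$$Z_V=\sum_{x\in V}e_xe_{x^+},\qquad \beta_m(V)=\frac{Z_V^m}{m!}.$$

The terms of $Z_V$ commute and square to zero. Hence $\beta_m(V)$ is a sum over all choices of $m$ disjoint pairs of cyclically consecutive vertices. We have $\partial Z_V=0$, so

$$\partial\bigl(e_v\,\beta_m(V)\bigr)=\beta_m(V)\qquad\text{for all }v\in V. \tag{3}$$

**Lemma 2.1.** *Let $|V|\ge2m+1$. A positive chain $z$ equals $[T]$ for a triangulation $T$ of $C(V,2m)$ if and only if $\partial z=\beta_m(V)$.*

*Proof.* By the Vandermonde determinant, all simplices $e_\sigma$ have the same orientation in $\mathbb R^{2m}$. The polytope is simplicial, so $\partial[T]$ is the same for every triangulation $T$, namely the sum of the oriented facets. By Gale's evenness criterion, $e_v\beta_m(V)$ is the chain of the triangulation that cones $v$ to the facets not containing $v$. By (3), this common boundary is $\beta_m(V)$.

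Conversely, suppose $\partial z=\beta_m(V)$. The number of simplices of $z$ that cover a generic point, counted with multiplicity, is determined by $\partial z$. It therefore equals $1$ inside the polytope, and all coefficients of $z$ are $0$ or $1$. Moreover, each codimension-one face that is not a facet of the polytope cancels in $\partial z$, so it is shared with a simplex on its other side. These two properties characterize triangulations [DRS, Section 4.5]. ∎

In particular, the flip graph depends only on the cyclic order of $V$.

If $1\le|V|\le2m$, then $\beta_m(V)=0$ by (3). In this case we declare the empty set to be the only triangulation of $C(V,2m)$. Lemma 2.1 then remains true.

### 2.2. Polygons

Any triangulation of an $r$-gon can be changed into the fan at a prescribed vertex with at most $r-3$ flips. If two triangulations share a diagonal, then no shortest path between them flips it [STT]. Their distance is therefore the sum of the distances on the two sides of that diagonal.

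Label the vertices of an $n$-gon by the residues modulo $n$ in cyclic order. The *zigzag of level $s$* is the triangulation whose diagonals $\{x,y\}$ satisfy $x+y\in\{s,s+1\}$.

**Theorem 2.2** ([STT, P]). *There is an absolute constant $c_0$ such that the following hold for $n\ge13$.*

(a) $D(n,1)=2n-10$.

(b) *This distance is attained by two triangulations, each of which shares all but at most $c_0$ diagonals with a zigzag of some level $s$ with $|s|\le c_0$.*

Part (b) records what we need about Pournin's pair $A_n^-,A_n^+$. Each member is a zigzag joining two fans of bounded size, one near vertex $0$ and one near vertex $n/2$.

## 3. Flipping to a Cone

**Lemma 3.1.** *Let $T$ be a triangulation of $C(V,2m)$, and suppose some simplex of $T$ avoids $v$. Then some flip decreases the number of simplices avoiding $v$ by one.*

*Proof.* Rotate the order so that $v=\max V$. For a simplex $\sigma$ and $x\in V$, define

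$$\varepsilon_\sigma(x)=\begin{cases}0&\text{if }x\in\sigma,\\ (-1)^{|\{y\in\sigma\,:\,y>x\}|}&\text{if }x\notin\sigma.\end{cases}$$

Read $\varepsilon_\sigma$ as a word from the largest vertex to the smallest. Among the simplices of $T$ that avoid $v$, choose $\sigma$ with the lexicographically least word. Write $X=\sigma\cup\{v\}=\{x_1<\dots<x_{2m+2}\}$.

Let $i\le2m$ be even, and put $F=\sigma\setminus\{x_i\}$. The coefficient of $e_F$ in $\partial e_\sigma$ is $-1$. Its coefficient in $\beta_m(V)$ is nonnegative, because $v\notin F$. Hence $T$ contains a simplex $\sigma'=F\cup\{y\}$ in whose boundary $e_F$ has coefficient $+1$. An even number of elements of $F$ exceed $y$, and an odd number exceed $x_i$.

The words of $\sigma$ and $\sigma'$ first differ at $\max(x_i,y)$. Their entries there are $0$ and $-1$ if $x_i>y$, and they are $1$ and $0$ if $y>x_i$. So $\sigma'$ has the smaller word. The choice of $\sigma$ forces $y=v$, which means $\sigma'=X_i$.

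Thus $T$ contains every even-indexed member of the packet of $X$. The chain $[T]+\partial e_X$ is positive, so it is a triangulation by Lemma 2.1. This flip removes $\sigma$, and every other simplex involved contains $v$. ∎

*Proof of Theorem 1.2(a).* If every simplex of $T$ contains $v$, then $e_v[T]=0$. Applying $\partial$ gives $[T]=e_v\beta_m(V)$. There is therefore only one such triangulation, the *cone* at $v$.

The simplices of the cone correspond to choices of $m$ disjoint edges in a path on $n-1$ vertices, so there are $\binom{n-m-1}{m}$ of them. By Lemma 3.1, every triangulation can be flipped to the cone, and flips preserve the number of simplices.

Now take two triangulations $T,T'$ and choose $v$ uniformly at random. Each simplex avoids $v$ with probability $(n-2m-1)/n$. Passing through the cone at a suitable $v$ gives

$$d(T,T')\le 2\,\frac{n-2m-1}{n}\binom{n-m-1}{m}=2\,\frac{n-m-1}{n}\binom{n-m-2}{m}.\qquad∎$$

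## 4. Distant Triangulations in Even Dimensions

### 4.1. Contractions and Links

Suppose $m\ge2$ and $|V|\ge5$. Let $u,v$ be cyclically adjacent in $V$, and let $p$ be the corresponding term $e_ue_v$ or $e_ve_u$ of $Z_V$.

**Definition 4.1.** The *contraction* $\kappa$ is the algebra homomorphism that sends $e_u$ to $e_v$ and fixes the other generators. The *link* $\lambda$ is the linear map that sends $p\,e_F$ to $e_F$ for $F\subseteq V\setminus\{u,v\}$, and that kills every monomial not containing both $e_u$ and $e_v$.

**Lemma 4.2.** *The following hold.*

(a) *Both maps commute with $\partial$, and with multiplication by $e_x$ for $x\ne u,v$.*

(b) $\kappa\beta_m(V)=\beta_m(V\setminus\{u\})$ *and* $\lambda\beta_m(V)=\beta_{m-1}(V\setminus\{u,v\})$.

(c) *If $T$ is a triangulation of $C(V,2m)$, then $\kappa[T]$ is the chain of a triangulation $\kappa T$ of $C(V\setminus\{u\},2m)$. Likewise, $\lambda[T]$ is the chain of a triangulation $\lambda T$ of $C(V\setminus\{u,v\},2m-2)$.*

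(d) *Any two triangulations of $C(V,2m)$ satisfy*

$$d(T,T')\ge d(\kappa T,\kappa T')+d(\lambda T,\lambda T').$$

*Proof.* Part (a) is immediate for $\kappa$. For $\lambda$, it follows from $\partial(p\,e_F)=(\partial p)e_F+p\,\partial e_F$ and the fact that $p$ is central.

The first identity in (b) follows from $\kappa Z_V=Z_{V\setminus\{u\}}$. For the second, we may assume by symmetry that $t,u,v,w$ are consecutive in this order. Write

$$Z_V=e_te_u+p+e_ve_w+W.$$

A term of $\beta_m(V)$ that contains both $e_u$ and $e_v$ uses either $p$ or the product $(e_te_u)(e_ve_w)=p\,e_te_w$. Therefore

$$\lambda\beta_m(V)=\frac{W^{m-1}}{(m-1)!}+e_te_w\frac{W^{m-2}}{(m-2)!}=\frac{(W+e_te_w)^{m-1}}{(m-1)!},$$

and $W+e_te_w=Z_{V\setminus\{u,v\}}$.

Since $u$ and $v$ are adjacent, both maps take positive chains to positive chains. Part (c) now follows from (a), (b), and Lemma 2.1.

For (d), take a shortest flip sequence from $T$ to $T'$, and apply both maps to (2) at each step. There are two cases.

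- If $\{u,v\}\subseteq X$, then $\kappa e_X=0$ and $\lambda e_X=\pm e_{X\setminus\{u,v\}}$. The contraction is unchanged, and the link undergoes one flip.
- Otherwise, $\lambda e_X=0$ and $\kappa e_X$ is a nonzero monomial. The link is unchanged, and the contraction undergoes one flip.

The lengths of the two resulting sequences add up to $d(T,T')$. ∎

### 4.2. Placing Triangulations

To iterate Lemma 4.2, we need triangulations whose contractions and links can be predicted.

**Lemma 4.3.** *Let $A\subset V$ with $|A|\ge2$, let $x\in V\setminus A$, and let $T$ be a triangulation of $C(A,2m)$. Then*

$$[T]+e_x\bigl(\beta_m(A\cup\{x\})-\beta_m(A)\bigr) \tag{4}$$

*is the chain of a triangulation $T^x$ of $C(A\cup\{x\},2m)$.*

*Proof.* Let $l,x,r$ be consecutive in $A\cup\{x\}$, and put $\gamma=e_le_x+e_xe_r-e_le_r$. Then

$$Z_{A\cup\{x\}}=Z_A+\gamma,\qquad \gamma^2=0,\qquad e_x\gamma=e_le_xe_r.$$

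The chain added to $[T]$ in (4) is therefore $e_le_xe_r\,Z_A^{m-1}/(m-1)!$. Each of its nonzero terms is the product of $e_le_xe_r$ with disjoint consecutive pairs, so it is positive. The boundary of (4) is $\beta_m(A\cup\{x\})$, and Lemma 2.1 applies. ∎

The triangulation $T^x$ extends $T$, and all of its new simplices contain $x$. It is thus the usual result of *placing* $x$. For an ordering $\pi$ of $V$, let $T_m(\pi)$ be obtained from the empty triangulation on the first two vertices by placing the others in the order $\pi$.

Every triangulation of a polygon has the form $T_1(\pi)$. Moreover, $\pi$ can begin with any chosen boundary edge, since the triangles can be attached one at a time starting from that edge.

**Example 4.4.** Let $V=\{1,\dots,6\}$ in its usual cyclic order, and let $\pi=(1,2,6,3,5,4)$. Then

$$T_1(\pi)=\{126,236,356,345\},\qquad T_2(\pi)=\{12356,12345,13456\}.$$

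For $u=1$ and $v=2$, we get $\kappa T_2(\pi)=\{23456\}$ and $\lambda T_2(\pi)=\{356,345\}$. The link is the final part of the polygon triangulation $T_1(\pi)$.

**Lemma 4.5.** *In Lemma 4.3, suppose $m\ge2$ and $|A|\ge5$. If $u,v\in A$ are adjacent in $A\cup\{x\}$, then $\kappa(T^x)=(\kappa T)^x$ and $\lambda(T^x)=(\lambda T)^x$.*

*Proof.* Apply Lemma 4.2(a) and (b) to (4). ∎

### 4.3. From Polygons to Higher Dimensions

From now on, we label the $n$ vertices so that their cyclic order is

$$1,3,5,\dots,6,4,2.$$

Then $[j]=\{1,\dots,j\}$ is an arc whose two neighbors are $j+1$ and $j+2$. In particular, $j+1$ and $j+2$ are adjacent in $V_j=\{j+1,\dots,n\}$.

An ordering $\pi$ has *delay at most $c$* if each vertex $i$ is among its first $i+c$ entries.

**Theorem 4.6.** *Let $c\ge3$ and $E\ge0$ be integers. Suppose $\pi$ and $\pi'$ have delay at most $c$, and*

$$d\bigl(T_1(\pi),T_1(\pi')\bigr)\ge2(n-E).$$

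*Then, for every $m\ge1$,*

$$d\bigl(T_m(\pi),T_m(\pi')\bigr)\ge2\binom{n-m+1-E-2c}{m}.$$

We prove this after two lemmas. The bound is zero if $n<c+2$, so assume $n\ge c+2$.

**Definition 4.7.** For $0\le j\le n-c-2$, let $B_j$ be the set of the first $j+c+2$ entries of $\pi$, and put $A_j=B_j\setminus[j]$. A *$(j,k)$-tail* of $\pi$ is a triangulation of $C(V_j,2k)$ obtained from some triangulation of $C(A_j,2k)$ by placing the remaining vertices in the order $\pi$. Tails of $\pi'$ are defined in the same way. Let $L_k(j)$ be the least distance between a $(j,k)$-tail of $\pi$ and a $(j,k)$-tail of $\pi'$.

The delay condition gives $[j+2]\subseteq B_j$. Hence $|A_j|=c+2\ge5$, and $A_j$ contains both $j+1$ and $j+2$.

**Lemma 4.8.** *If $k\ge2$ and $0\le j\le n-c-4$, then*

$$L_k(j)\ge L_k(j+1)+L_{k-1}(j+2).$$

*Proof.* Take $u=j+1$ and $v=j+2$, and let $T$ be a $(j,k)$-tail of $\pi$. These two vertices lie in $A_j$ and are adjacent in $V_j$, so Lemma 4.5 applies at every placing step.

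It follows that $\kappa T$ is obtained from a triangulation on $A_j\setminus\{u\}$ by placing the vertices outside $B_j$ in order. After the first placement, the vertex set is $A_{j+1}$. So $\kappa T$ is a $(j+1,k)$-tail of $\pi$.

Similarly, $\lambda T$ is obtained by placing from a triangulation on $A_j\setminus\{u,v\}$. After two placements, the vertex set is $A_{j+2}$. So $\lambda T$ is a $(j+2,k-1)$-tail of $\pi$.

The same holds for $\pi'$, with the same $u$ and $v$. Now apply Lemma 4.2(d). ∎

**Lemma 4.9.** *For $0\le j\le n-c-2$, we have $L_1(j)\ge2(n-j-E-2c)$.*

*Proof.* Let $S$ and $S'$ be $(j,1)$-tails of $\pi$ and $\pi'$. Let $\Phi$ be the fan at $j+1$ in the polygon on $[j+2]$, taken to be empty if $j=0$. Then $S\cup\Phi$ and $S'\cup\Phi$ triangulate the whole $n$-gon.

Consider a vertex placed after $B_j$. Its two neighbors at that moment lie outside $[j]$, because $j+1$ and $j+2$ are already present. It therefore contributes the same triangle to $T_1(\pi)$ and to $S$. So $T_1(\pi)$ and $S\cup\Phi$ differ only inside the polygon on $B_j$.

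Inside that polygon, flip $T_1(\pi)$ to the fan at $j+1$. This takes at most $j+c-1$ flips. The resulting fan is the union of $\Phi$ and a fan on $A_j$. At most $c-1$ further flips turn the fan on $A_j$ into the restriction of $S$. Thus

$$d\bigl(T_1(\pi),S\cup\Phi\bigr)\le j+2c.$$

The same bound holds for $\pi'$ and $S'$. The triangle inequality gives

$$2(n-E)\le 2(j+2c)+d(S,S').\qquad∎$$

*Proof of Theorem 4.6.* Put $a=n-E-2c$. We claim that

$$L_k(j)\ge2\binom{a-j-k+1}{k} \tag{5}$$

for all $k\ge1$ and $0\le j\le n-c-2$. The case $k=1$ is Lemma 4.9.

For $k\ge2$, use induction on $k$ and downward induction on $j$. If the right side of (5) is zero, there is nothing to prove. Otherwise $a-j\ge2k-1\ge3$, so $j\le n-2c-3\le n-c-4$. Lemma 4.8 and the induction hypotheses give

$$L_k(j)\ge2\binom{a-j-k}{k}+2\binom{a-j-k}{k-1}=2\binom{a-j-k+1}{k}.$$

This proves (5). Since $T_m(\pi)$ and $T_m(\pi')$ are $(0,m)$-tails, the theorem follows. ∎

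### 4.4. Proofs of the Main Results

*Proof of Theorem 1.2(b).* Taking $M\ge12$ makes the bound zero for $n\le12$. Let $n\ge13$, and take the pair from Theorem 2.2(b). Give the residues $0,1,-1,2,-2,\dots$ the labels $1,2,3,4,5,\dots$, which matches Section 4.3 up to reflection.

The zigzag of level $s$ is built by starting near the residue $s/2$ and placing vertices on alternating sides. For $|s|\le c_0$, this ordering has delay $O(c_0)$.

Now let $T$ share all but $c_0$ diagonals with this zigzag. The common diagonals cut the polygon into a row of pieces, each made of at most $c_0+1$ consecutive triangles of the zigzag. Build $T$ by placing one piece at a time. This moves each vertex by $O(c_0)$ positions in the ordering.

Pournin's pair therefore has the form $T_1(\pi),T_1(\pi')$, where both delays are at most an absolute constant $c\ge3$. Apply Theorem 4.6 with $E=5$, and take $M=\max(12,2c+4)$. ∎

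*Proof of Corollary 1.3.* Put $N=\binom{n-m-2}{m}$. Theorem 1.2 gives

$$\frac{2(m+1)}{n}N\le 2N-D(n,m)\le 2N-2\binom{n-m-M}{m}.$$

For fixed $m$, both outer expressions are $\Theta(n^{m-1})$. This proves (a).

For (b), if $n\ge2m+M$, then

$$\frac1N\binom{n-m-M}{m}=\prod_{i=2}^{M-1}\left(1-\frac{m}{n-m-i}\right).$$

The number of factors is constant, so the product tends to $1$ when $m/n\to0$.

For (c), the vertices of the secondary polytope are the regular triangulations, and its edges are flips. Placing triangulations are regular [DRS, Section 4.3], so the lower bound carries over.

For the upper bound, choose generic heights inducing a given regular triangulation, and lower the height of $v$ to $-\infty$. This traces an edge path of the secondary polytope that ends at the cone at $v$. Each flip on the path occurs at a set $X$ containing $v$ and removes the simplex $X\setminus\{v\}$. The count in the proof of Theorem 1.2(a) now applies unchanged. ∎

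Finally, we derive the leading term without using the shape of any extremal pair.

**Proposition 4.10.** *The estimate $D(r,1)\ge2r-O(1)$ implies that, for fixed $m$,*

$$D(n,m)=\frac{2n^m}{m!}+O\bigl(n^{m-1/2}\bigr).$$

*Proof.* Let $b=\lceil\sqrt n\,\rceil\ge3$, and use the labeling of Section 4.3. The diagonals $\{ib+1,ib+2\}$ cut the polygon into a row of $O(\sqrt n)$ polygons, each with at most $b+2$ vertices.

In each piece, choose two triangulations at maximum distance. Gluing these gives two triangulations of the $n$-gon. Distances add across common diagonals, so their distance is at least $2n-O(\sqrt n)$.

Placing one piece at a time realizes both triangulations by orderings of delay at most $b$. Apply Theorem 4.6 with $c=b$ and $E=O(\sqrt n)$, together with Theorem 1.2(a). ∎

## 5. Conclusion and Open Problems

For each fixed $m$, we have found the leading term of $D(n,m)$ and the order of its deficit from the upper bound in (1). The exact value remains open for $m\ge2$.

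### 5.1. The Second Term

For $m=1$ and $n\ge13$, the integer part of the bound in Theorem 1.2(a) is exactly $2n-10$. For $m=2$, that bound is $n^2-12n+O(1)$.

**Problem 5.1.** For fixed $m\ge2$, is Theorem 1.2(a) sharp up to $O(n^{m-2})$?

### 5.2. Large Dimension

As $m/n\to\frac12$, Theorem 1.2(a) shows that the lower bound in (1) becomes asymptotically correct. As $m/n\to0$, Corollary 1.3 shows that the upper bound does.

**Problem 5.2.** Determine the limiting behavior of $D(n,m)/\binom{n-m-2}{m}$ when $m/n\to\alpha$ with $0<\alpha<\frac12$.
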